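\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\substep}[1]{\medskip\noindent\textit{Substep #1. }}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title[The optimal gap for bounded minimizers]{Bounded minimizers with $(p,q)$-growth:\\ the gap $q-p=2$ is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bounded local minimizers of scalar integrals $\int_\Omega F(\nabla u)\,dx$, $\Omega\subset\R^n$, with
\begin{equation*}
(1+|z|)^{p-2}\,{\rm Id}\lesssim D^2F(z)\lesssim (1+|z|)^{q-2}\,{\rm Id}
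\end{equation*}
are known to be locally Lipschitz in every dimension if $q<p+2$. We prove that the number $2$ is optimal: for all $p>1$ and $q>p+2$, in high dimensions, bounded minimizers need not even be H\"older continuous. For large $n$, Lipschitz regularity fails as soon as $q\geq p+2+Cp\sqrt{(\log n)/n}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines the largest dimension-independent gap $q-p$ below which bounded local minimizers of
\begin{equation}\label{eq:int}
\mathcal F(u,\Omega):=\int_\Omega F(\nabla u)\,dx
\end{equation}
are regular. Here $\Omega\subset\R^n$ is a bounded domain, $u$ is scalar and $F$ is convex with $(p,q)$-growth. By the examples of Giaquinta \cite{G87} and Marcellini \cite{Mar91}, minimizers may be unbounded when $q$ is far from $p$. For integrands with a doubling property, Hirsch and Sch\"affner \cite{HS} found the exact condition that rules this out, namely
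\begin{equation}\label{eq:HS}
\frac1p-\frac1q\leq\frac1{n-1}.
\end{equation}
A main use of such a result is that the gradient theory for bounded minimizers does not see the dimension. Under Assumption~\ref{ass} below, bounded local minimizers are locally Lipschitz whenever
\begin{equation}\label{eq:p+2}
q<p+2,
\end{equation}
see Bildhauer and Fuchs \cite{BF}, and also \cite{AT}. The unbounded examples give no information on whether \eqref{eq:p+2} can be relaxed. We show that the number $2$ cannot be increased. We first fix the setting, writing $\jb z:=(1+|z|^2)^{1/2}$.

\begin{definition}
A function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $F(\nabla u)\in L^1_{\rm loc}(\Omega)$ is a \emph{local minimizer} of \eqref{eq:int} if $\mathcal F(u,\supp\varphi)\leq\mathcal F(u+\varphi,\supp\varphi)$ for all $\varphi\in W^{1,1}(\Omega)$ with $\supp\varphi\Subset\Omega$.
\end{definition}

\begin{assumption}\label{ass}
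The integrand $F$ belongs to $C^2(\R^n)$, and there are $0<\nu\leq L$ such that for all $z,\xi\in\R^n$
\begin{align*}
\nu|z|^p\leq F(z)\leq L\jb z^q,\qquad
\nu\jb z^{p-2}|\xi|^2\leq D^2F(z)\xi\cdot\xi\leq L\jb z^{q-2}|\xi|^2.
\end{align*}
\end{assumption}

Our main result is the following.

\begin{theorem}\label{T1}
Let $p>1$ and $q>p+2$. For every sufficiently large $n$ there exist $F\in C^\infty(\R^n)$ satisfying Assumption~\ref{ass} and a bounded local minimizer of \eqref{eq:int} in $B_1$ which is not H\"older continuous, with any exponent, in any neighbourhood of the origin.
\end{theorem}

For the failure of Lipschitz continuity, the required dimension depends only on the ratio $p/(q-2)$.

\begin{theorem}\label{T2}
There is an absolute constant $C$ with the following property. Let $p>1$, $q>p+2$ and
\begin{equation*}
n\geq\frac{C}{\eta^2}\log\frac2\eta,\qquad\mbox{where}\quad \eta:=1-\frac p{q-2}.
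\end{equation*}
Then there exist $F\in C^\infty(\R^n)$ satisfying Assumption~\ref{ass} and a bounded local minimizer of \eqref{eq:int} in $B_1$ which is not Lipschitz continuous in any neighbourhood of the origin.
\end{theorem}

\begin{remark}
Let $\Gamma(n,p)$ be the supremum of all values $q-p$ for which Assumption~\ref{ass} implies local Lipschitz continuity of all bounded local minimizers. There are absolute constants $C_1,n_1$ such that
\begin{equation}\label{eq:Gamma}
\max\Bigl\{2,\frac{2p}{n-1}\Bigr\}\leq\Gamma(n,p)\leq2+C_1p\sqrt{\frac{\log n}n}\qquad\mbox{for all $n\geq n_1$ and $p>1$.}
\end{equation}
The lower bound is due to \cite{BF} and \cite{BS}. The upper bound follows from Theorem~\ref{T2}, because $q=p+2+\delta p$ with $0<\delta\leq1$ gives $\eta\geq\delta/2$. We note three consequences.
\begin{enumerate}
\item[(i)] For every $p>1$ we have $\lim_{n\to\infty}\Gamma(n,p)=2$.
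\item[(ii)] A restriction $q/p\leq1+o(1)$ as $n\to\infty$ is necessary for Lipschitz regularity even if $p>n$, although in that case every function of finite energy is H\"older continuous.
\item[(iii)] If $p$ exceeds a suitable multiple of $\sqrt{n\log n}$, then the upper bound in \eqref{eq:Gamma} lies in the range \eqref{eq:HS}. Hence, under Assumption~\ref{ass}, condition \eqref{eq:HS} does not imply Lipschitz regularity.
\end{enumerate}
We do not decide the endpoint $q=p+2$, nor the exact value of $\Gamma(n,p)$ for fixed $n$.
\end{remark}

If only the growth of $F$ is prescribed, no dimension-independent gap survives.

\begin{theorem}\label{T3}
Let $1<p<q$ and $q>2$. For every sufficiently large $n$ there exist a convex $F:\R^n\to\R$ with $|z|^p\lesssim F(z)\lesssim|z|^q+1$ and a bounded local minimizer of \eqref{eq:int} in $B_1$ which is not H\"older continuous in any neighbourhood of the origin.
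\end{theorem}

For $p=q$ such minimizers are H\"older continuous by \cite{GG}. We do not claim the doubling property used in \cite{HS} for any of our integrands.

\smallskip

We next compare these statements with earlier work. The Lipschitz theory under Assumption~\ref{ass} begins with Marcellini \cite{Mar89,Mar91}, whose condition $q/p<1+2/n$ was improved to $q/p<1+2/(n-1)$ by Bella and Sch\"affner \cite{BS}; see \cite{Min} for a survey. Dimension-independent conditions for bounded minimizers appear in \cite{Choe,ELM99,BF,CKP,AT}. Condition \eqref{eq:p+2} says that the ellipticity ratio $\jb z^{q-p}$ grows less than quadratically, a rate that goes back to Ladyzhenskaya and Ural'tseva \cite{LU}. For special structures the restriction disappears: Bousquet and Brasco \cite{BB} proved that bounded minimizers of $\int\sum_i|\partial_iu|^{p_i}$ are locally Lipschitz for arbitrary $p_i\geq2$.

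Bounded singular minimizers are known in neighbouring settings. For integrands that are $\alpha$-H\"older continuous in $x$, the examples of \cite{ELM04,FMM} show that the condition $q\leq p+\alpha$ of \cite{CM} is sharp, but they rely on the dependence on $x$. Closest in spirit to Theorem~\ref{T1} is the recent planar example of De Filippis \cite{DF} on the necessity of the conditions of \cite{LU}. It concerns an area-type functional of linear growth, which Assumption~\ref{ass} with $p>1$ excludes. As in the constructions of \v Sver\'ak and Yan \cite{SY} and Mooney \cite{Moo}, we first prescribe a function together with its stress and then fit a convex integrand to them. In our case the prescribed function is only an approximate minimizer, and it is not homogeneous.

\smallskip

Here is the idea of the proof. We minimize in a cylinder with axis $x_n$, with a boundary datum $U$ that does not depend on $x_n$. Suppose that $F$ has a kink $S|z_n|$ near the values of $\nabla U$. Then the top and the bottom of the cylinder keep the minimizer close to $U$, provided that $U$ admits a stress whose divergence is smaller than $S$. To sustain an oscillation of amplitude $a\leq1$ and slope $M$ against the term $\jb z^p$ one needs $Sa\gg M^p$. Rounding off the kink at a scale below $a$ creates second derivatives larger than $S/a$. At gradients of size $M$ this is compatible with Assumption~\ref{ass} when $q-2>p$ and $a$ is not too small.

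The difficulty is that convexity ties a strong kink to a large stress in the remaining variables. We therefore have to amplify the stress from one scale to the next. This is done by an explicit piecewise affine configuration (Lemma~\ref{L:block}). After an anisotropic rescaling, it concentrates a weak stress into a much stronger one on a small box, and $F$ is affine near the gradient in that box, so the next copy can be placed inside. Each copy shrinks three coordinates. In high dimensions we can wait a long time before using the same three again.

\smallskip

Section~\ref{sec:prelim} contains this configuration and two general lemmata. In Section~\ref{sec:proof} we carry out the construction for general sequences of scales and obtain the three theorems by choosing these sequences.

\section{Preliminary results}\label{sec:prelim}

\subsection{A calibrated configuration}

Points of $\R^4$ are written $(t,y)$ with $y\in\R^3$, and vectors $\zeta=(\zeta_t,\zeta_1,\zeta_2,\zeta_3)$. Let $\mathcal T$ consist of the nine vectors
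\begin{equation*}
\tau_*:=(1,0,0,1),\qquad(0,\pm1,\pm1,0),\qquad(0,\pm3,0,-2),\qquad(0,0,\pm3,-2),
\end{equation*}
and set
\begin{equation*}
G(\zeta):=\max_{\tau\in\mathcal T}\tau\cdot\zeta=\max\bigl\{\zeta_t+\zeta_3,\ |\zeta_1|+|\zeta_2|,\ 3|\zeta_1|-2\zeta_3,\ 3|\zeta_2|-2\zeta_3\bigr\}.
\end{equation*}
The function $G$ is non-negative, positively $1$-homogeneous, Lipschitz, and non-decreasing in $\zeta_t$. With $\zeta_*:=(-\frac12,0,0,1)$ we have
\begin{equation}\label{eq:facet}
G(\zeta_*+\delta)=\tau_*\cdot(\zeta_*+\delta)\geq\tfrac3{10}\qquad\mbox{if $\delta_t\geq-\tfrac1{10}$ and $|\delta_1|,|\delta_2|,|\delta_3|\leq\tfrac1{10}$.}
\end{equation}
The median of three numbers is denoted by $\med$.

\begin{lemma}\label{L:block}
There exist a Lipschitz function $\phi:\R^4\to\R$ and a measurable map $\tau:\R^4\to\mathcal T$ such that
\begin{enumerate}
\item[(i)] $\dv\tau=0$ in the sense of distributions, and $\tau\cdot\nabla\phi=G(\nabla\phi)$ almost everywhere;
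\item[(ii)] $\tau_t=0$ and $\partial_t\phi=0$ for $|t|\geq3$;
\item[(iii)] $\phi(t,y)=y_3-t/2$ on $[-\frac12,\frac12]^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\phi=y_3+f(t,y_1,y_2)$ and $\tau=\tau(t,y_1,y_2)$, and work first in the octant $t,y_1,y_2>0$. Put
\begin{equation*}
s:=\min\{t/2,1\},\qquad d:=\med\{0,8-3t,2\},\qquad\kappa:=\begin{cases}2&\mbox{if $t<2$,}\\-2d&\mbox{if $t\geq2$.}\end{cases}
\end{equation*}
Thus $d=2$ for $t\leq2$ and $d=0$ for $t\geq8/3$. Define
\begin{equation*}
f:=\med\{y_1-1,\ d-1-y_2,\ m\},\qquad m:=\begin{cases}-s&\mbox{if $y_1+y_2<d$,}\\2(y_1-y_2)+3s+2d-4&\mbox{otherwise.}\end{cases}
\end{equation*}
The first two entries of the median agree on $\{y_1+y_2=d\}$. So $f$ is continuous, with finitely many affine pieces. We set
\begin{align*}
\tau&:=\tau_*&&\mbox{in }C_*:=\{y_1+y_2<d\},\\
\tau&:=v_1:=(0,3,0,-2)&&\mbox{in }C_1:=\{y_1+y_2>d,\ y_1-2y_2>\kappa\},\\
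\tau&:=v_2:=(0,0,-3,-2)&&\mbox{in }C_2:=\{y_2-2y_1>d\},\\
\tau&:=v_0:=(0,1,-1,0)&&\mbox{in the rest $C_0$ of the octant.}
\end{align*}

To see that $\dv\tau=0$, we check that the normal component of $\tau$ does not jump across any interface.
\begin{itemize}
\item On $\{t=2\}$ this holds because $\tau_t=\mathbf 1_{C_*}$ and $d$ is continuous.
\item Away from $\{t=2\}$, the cell $C_0$ meets $C_1$ along $\{y_1-2y_2=\kappa(t)\}$ and $C_2$ along $\{y_2-2y_1=d(t)\}$. The jumps $v_1-v_0=(0,2,1,-2)$ and $v_0-v_2=(0,1,2,2)$ are tangential. The cells $C_1$ and $C_2$ have no common face.
\item For $t<2$, the cell $C_*$ borders only on $C_0$, along $\{y_1+y_2=2\}$, where both normal components vanish.
\item For $2<t<8/3$, it borders only on $C_1$, along $\{3t+y_1+y_2=8\}$. Both $\tau_*$ and $v_1$ have scalar product $3$ with $(3,1,1,0)$.
\end{itemize}
Moreover, only $C_*$ and $C_2$ have a face on $\{y_1=0\}$, and only $C_*$ and $C_1$ have a face on $\{y_2=0\}$. Hence the normal component of $\tau$ vanishes on these two planes.

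For the identity $\tau\cdot\nabla\phi=G(\nabla\phi)$ there are four cases. Recall that $d'\leq0$ and $0\leq s'\leq\frac12$.
\begin{equation*}
\begin{array}{c|c|c|c|l}
&f&\nabla\phi&G(\nabla\phi)&\mbox{attained by}\\\hline
{\rm(a)}&m,\mbox{ in $C_*\cap\{t<2\}$}&(-\frac12,0,0,1)&\frac12&\tau_*\\
{\rm(b)}&y_1-1&(0,1,0,1)&1&\tau_*,\ v_0,\ v_1\\
{\rm(c)}&d-1-y_2&(d',0,-1,1)&1&v_0,\ v_2,\mbox{ and $\tau_*$ if $t<2$}\\
{\rm(d)}&m,\mbox{ outside $C_*$}&(3s'+2d',2,-2,1)&4&v_0,\ v_1,\ v_2
\end{array}
\end{equation*}
In $C_*\cap\{t<2\}$ only (a)--(c) occur. In $C_*\cap\{t>2\}$ we have $m=-1<y_1-1<d-1-y_2$, so only (b) occurs. In $C_0$ only (b)--(d) occur. Outside $C_*$ we have $d-1-y_2\leq y_1-1$, and
\begin{align*}
m-(y_1-1)&=y_1-2y_2+3s+2d-3>0&&\mbox{in $C_1$,}\\
(d-1-y_2)-m&=y_2-2y_1-d+3-3s>0&&\mbox{in $C_2$.}
\end{align*}
So (b) holds in $C_1$ and (c) holds in $C_2$. This proves (i) in the octant.

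We extend $f$ evenly in $y_1$ and $y_2$ and reflect $\tau$ accordingly, so that $\tau_i$ is odd in $y_i$ for $i=1,2$. For $t<0$ we put
\begin{equation*}
f(t,y_1,y_2):=-f(-t,y_2,y_1),\qquad\tau(t,y_1,y_2):=R\tau(-t,y_2,y_1),\qquad R\zeta:=(\zeta_t,-\zeta_2,-\zeta_1,\zeta_3).
\end{equation*}
Then $\nabla\phi$ also transforms by $R$, which is orthogonal and preserves $\mathcal T$. Neither $f$ nor $\tau_t$ jumps across $\{t=0\}$. Thus (i) holds in $\R^4$, and (ii) and (iii) can be read off from the formulas.
\end{proof}

\subsection{Smoothing and comparison}

The next lemma is a form of the usual regularized maximum in which each affine function has its own tolerance.

\begin{lemma}\label{L:smooth}
Let $(L_i)_{i\geq1}$ be affine functions on $\R^n$ and let $\varepsilon_i>0$. Suppose that every bounded set meets only finitely many of the sets $\{L_i>0\}$. Then there is a convex $\Phi\in C^\infty(\R^n)$ with $\Phi\geq0$, $\sup_i(L_i-\varepsilon_i)\leq\Phi\leq\sup_i(L_i)_+$ and
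\begin{equation*}
|\nabla\Phi(z)|\leq\max_{i:\,L_i(z)>0}|\nabla L_i|,\qquad|D^2\Phi(z)|\leq c\sum_{i:\,L_i(z)>0}\varepsilon_i^{-1}\max_{k\leq i}|\nabla L_k|^2.
\end{equation*}
Here $c$ is an absolute constant and an empty maximum is zero.
\end{lemma}

\begin{proof}
Fix a smooth convex $g$ with $g=0$ on $(-\infty,0]$ and $g'=1$ on $[1,\infty)$, so that $(s-1)_+\leq g(s)\leq s_+$. Let $\Phi_0:=0$ and $\Phi_i:=\Phi_{i-1}+\varepsilon_ig((L_i-\Phi_{i-1})/\varepsilon_i)$. Then $\max\{\Phi_{i-1},L_i-\varepsilon_i\}\leq\Phi_i\leq\max\{\Phi_{i-1},L_i\}$ and
\begin{equation*}
\nabla\Phi_i=(1-g')\nabla\Phi_{i-1}+g'\nabla L_i,\qquad D^2\Phi_i=(1-g')D^2\Phi_{i-1}+\varepsilon_i^{-1}g''\,(\nabla L_i-\nabla\Phi_{i-1})^{\otimes2}.
\end{equation*}
Where $L_i\leq0$, the terms $g,g',g''$ vanish. So $(\Phi_i)$ is eventually constant on bounded sets, and its limit has the stated properties by induction.
\end{proof}

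The last lemma shows that a kink in the direction $x_n$ turns an approximate calibration into a pointwise bound. The proof is a De Giorgi--Stampacchia iteration. We write $x=(x',x_n)$ and $z=(z',z_n)$, and we regard functions of $x'$ as functions of $x$.

\begin{lemma}\label{L:comp}
Let $P\subset\R^{n-1}$ be an open box with $|P|\leq1$, let $D:=P\times(-1,1)$ and let $F\geq0$ be convex. Let $u$ have finite energy and minimize $\mathcal F(\cdot,D)$ in $u+W^{1,1}_0(D)$. Let $S\geq2$, $E>0$, $V\in W^{1,\infty}(P)$ and $\sigma\in L^\infty(P,\R^{n-1})$ satisfy $|\dv\sigma|\leq S/2$ and
\begin{equation}\label{eq:calib}
F(z)\geq F(\nabla V)+\sigma\cdot(z'-\nabla'V)+S|z_n|+|z-\nabla V|-E\qquad\mbox{for all $z\in\R^n$,}
\end{equation}
almost everywhere in $P$. For either sign, if $(\pm(u-V))_+\in W_0^{1,1}(D)$, then
\begin{equation*}
\pm(u-V)\leq c(n)\frac{E\log S}S\qquad\mbox{almost everywhere in $D$.}
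\end{equation*}
\end{lemma}

\begin{proof}
For $k\geq0$ let $v:=(\pm(u-V)-k)_+$ and $D_k:=\{v>0\}$. Comparing $u$ with $u\mp v$ gives $\int_{D_k}F(\nabla u)\leq\int_{D_k}F(\nabla V)$. Hence \eqref{eq:calib} yields
\begin{equation*}
\int_D\bigl(\pm\sigma\cdot\nabla'v+S|\partial_nv|+|\nabla v|\bigr)\leq E|D_k|.
\end{equation*}
Since $|\int_D\sigma\cdot\nabla'v|\leq\frac S2\int_Dv$ and $\int_Dv\leq\int_D|\partial_nv|$, we obtain $\frac S2\int_Dv+\int_D|\nabla v|\leq E|D_k|$. With the Sobolev inequality $\int_Dv\leq c|D_k|^{1/n}\int_D|\nabla v|$, this gives
\begin{equation*}
\int_Dv\leq cE\min\{S^{-1},|D_k|^{1/n}\}\,|D_k|.
\end{equation*}
Put $k_0:=0$ and $k_{i+1}:=k_i+2cE\min\{S^{-1},2^{(1-i)/n}\}$. Chebyshev's inequality and induction show that $|D_{k_i}|\leq2^{1-i}$. The claim follows because $\lim_ik_i\leq c(n)ES^{-1}\log S$.
\end{proof}

\section{Proof of Theorems~\ref{T1}, \ref{T2} and \ref{T3}}\label{sec:proof}

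All three theorems come from one construction. Its $j$-th stage inserts a copy of Lemma~\ref{L:block} with amplitude $a_j$, height $h_j$ and width $w_j$. This copy carries a stress of size $\Lambda_j$ in the direction $t$ and of size $\lambda_j$ in the directions $y$. The kink has strength $S_j$, and $E_j$ is the admissible error in \eqref{eq:calib}. We write $\alpha_j\ll\beta_j$ if $\alpha_j/\beta_j\to0$ as $j\to\infty$.

\begin{assumption}\label{ass:scales}
Let $p>1$, $q>p+2$ and let $K\geq2$ be an integer. Let $a_j,h_j,w_j\in(0,1]$ and $\Lambda_j>0$ for $j\geq0$. With sums starting at $i=1$, put
\begin{gather*}
\lambda_j:=\Lambda_j\frac{w_j}{h_j},\qquad S_j:=\sum_{i<j}\Lambda_i,\qquad E_j:=\frac{a_jS_j}{(\log S_j)^2},\\
N_j:=\sum_{i\leq j}\frac{a_{i-1}}{h_i},\qquad M_j:=N_j+\sum_{i\leq j}\frac{a_i}{w_i},\qquad T_j:=\frac1{S_j}\sum_{i<j}\Lambda_iN_i.
\end{gather*}
We suppose that, for large $j$,
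\begin{gather}
a_j\ll a_{j-1},\qquad h_j\ll h_{j-1},\qquad w_j\ll w_{j-K},\qquad w_j\leq\min\{w_{j-1},h_j\},\label{A1}\\
\log S_j\geq j,\qquad S_{j+1}\leq S_j^2,\label{A2}\\
a_{j-2}h_jS_{j+1}\ll a_{j-1}\Lambda_j,\label{A3}\\
a_{j-2}\lambda_j\ll w_{j-K}E_j,\label{A4}\\
S_{j-K+1}M_j^p\leq E_j,\label{A5}\\
j^2S_{j+1}^2\leq E_jT_j^{q-2}.\label{A6}
\end{gather}
\end{assumption}

\begin{theorem}\label{T4}
Suppose Assumption~\ref{ass:scales} holds and $n\geq3K+2$. Then there exist $F\in C^\infty(\R^n)$, satisfying Assumption~\ref{ass} and $F(z)\leq L\jb z^{q-1}$, and a bounded local minimizer $u$ of \eqref{eq:int} in $B_1$ with the following property. If $\delta\in(0,1]$ and $w_j^\delta\ll a_j$, then $u$ is not of class $C^{0,\delta}$ in any neighbourhood of the origin.
\end{theorem}

\begin{proof}
The integrand will have the form $F(z)=\Phi(z)+\jb z^p$. It suffices to treat $n=3K+2$: if $\Phi$ and $u$ are extended so as not to depend on further variables, then $u$ remains a local minimizer by Fubini's theorem. It also suffices to construct $u$ in some neighbourhood of the origin, since $u(r\,\cdot)/r$ is again a local minimizer.

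We write $x'=(t,y^1,\dots,y^K)$ with $y^i\in\R^3$, and likewise $\xi=(\xi_t,\xi^1,\dots,\xi^K)$ for $\xi\in\R^{n-1}$. Upper indices are read modulo $K$. Let $\mathbf e_t$ and $\mathbf e^j$ be the unit vectors in the directions of $t$ and $y_3^j$. We use the linear maps
\begin{equation*}
\pi_jx':=(t/h_j,\,y^j/w_j)\in\R^4,\qquad A_j\xi:=(\Lambda_j\xi_t,\lambda_j\xi^j)=\frac{\Lambda_j}{h_j}(h_j\xi_t,w_j\xi^j)\in\R^4.
\end{equation*}
For $\phi$ and $\tau$ from Lemma~\ref{L:block} they satisfy
\begin{equation}\label{eq:scaling}
A_j\nabla'(\phi\circ\pi_j)=\frac{\Lambda_j}{h_j}(\nabla\phi)\circ\pi_j,\qquad\dv\bigl(A_j^T(\tau\circ\pi_j)\bigr)=0.
\end{equation}

Constants denoted by $c$ depend only on $K$ and $p$. A small number $\gamma=\gamma(K)>0$ is fixed in Step~3. We then take $j_0$ so large that the consequences of Assumption~\ref{ass:scales} used below hold from the index $j_0-K$ on. In particular, $a_j\leq\gamma a_{j-1}$. By \eqref{A6} we have $T_j\to\infty$, and by \eqref{A2} and \eqref{A4} we have $\lambda_j/w_{j-K}\ll S_j/j^2$. We may therefore assume that
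\begin{equation}\label{eq:basic}
1\leq T_j\leq N_j\leq M_j\leq E_j\leq S_j,\qquad\lambda_j\leq\Lambda_j,\qquad\sum_{k=j_0}^j\frac{\lambda_k}{w_{k-K}}\leq S_j\qquad\mbox{for $j\geq j_0$.}
\end{equation}

\step 1 The boundary datum.

For $j\geq j_0-1$ let
\begin{equation*}
P_j:=\bigl\{x':\ |t|<\tfrac12h_j,\ \ |y^i|_\infty<\tfrac128^{i-j}w_i\mbox{ for }j-K<i\leq j\bigr\}.
\end{equation*}
By \eqref{A1}, $P_j\subset\frac18P_{j-1}$ for $j\geq j_0$. Fix $\psi\in C_c^\infty((-1,1),[0,1])$ with $\psi=1$ on $[-\frac12,\frac12]$. At stage $j\geq j_0$ we use the three cut-off functions
\begin{equation*}
\chi_1(x'):=\prod_{k=1}^{n-1}\psi(x_k/r_k),\qquad\chi_2(x'):=\chi_1(2x'),\qquad\chi_3(x'):=\chi_1(4x'),
\end{equation*}
where the $r_k$ are the half-sides of $P_{j-1}$. Thus $\chi_1=1$ on $\supp\chi_2$, $\chi_2=1$ on $\supp\chi_3$, and $\chi_3=1$ on $P_j$. None of them depends on $t$ in the slab $|t|<3h_j$.

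With $[s]_r:=\med\{-r,s,r\}$, define $U_{j_0-1}:=0$ and
\begin{equation*}
U_j:=U_{j-1}+\gamma a_{j-1}\chi_1\,[t/h_j]_3+a_j\chi_3\,[\phi\circ\pi_j]_1.
\end{equation*}
By Lemma~\ref{L:block}(iii) we have $U_j(x')=Z_j\cdot x'$ in $P_j$, where $Z_{j_0-1}:=0$ and
\begin{equation}\label{eq:Z}
b_j:=\gamma\frac{a_{j-1}}{h_j},\qquad Y_j:=Z_{j-1}+b_j\mathbf e_t,\qquad Z_j:=Y_j-\frac{a_j}{2h_j}\mathbf e_t+\frac{a_j}{w_j}\mathbf e^j.
\end{equation}
By \eqref{A1},
\begin{equation}\label{eq:b}
\frac{a_j}{h_j}+\frac{a_{j-1}}{h_{j-1}}\ll b_j.
\end{equation}
Hence $(Z_j-Z_{j-1})_t\geq b_j/2$, and the numbers $(Y_j)_t$ increase. Since $|U_j-U_{j-1}|\leq4\gamma a_{j-1}$, the functions $U_j$ converge uniformly to some $U$, and
\begin{equation}\label{eq:tail}
|U-U_j|\leq5\gamma a_j.
\end{equation}

\step 2 The integrand.

On $\R^{n-1}$ define $\ell_{j_0-1}:=0$ and, for $j\geq j_0$,
\begin{equation*}
\ell_j(\xi):=\ell_{j-1}(\xi)+\tau_*\cdot A_j(\xi-Y_j),\qquad H_j(\xi):=\ell_{j-1}(\xi)+G\bigl(A_j(\xi-Y_j)\bigr).
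\end{equation*}
Note that $H_j\geq\max\{\ell_{j-1},\ell_j\}$. The function $H_j(z')+S_j|z_n|-E_j$ is the maximum of $18$ affine functions on $\R^n$, which we call the $j$-th generation. Their gradients are bounded by $cS_{j+1}$. We claim that there is a constant $C$, which may depend on $j_0$, such that
\begin{equation}\label{eq:active}
H_j(z')+S_j|z_n|>0\qquad\Longrightarrow\qquad T_j\leq C\jb z.
\end{equation}
Indeed, \eqref{eq:Z} gives $(Y_k)_t\geq\frac\gamma2(N_k-N_{j_0-1})$ and $|Y_k^k|\leq2/w_{k-K}$. With $T':=\frac\gamma2(T_j-N_{j_0-1})$ it follows that $(Y_j)_t\geq T'$ and $\sum_{j_0\leq k<j}\Lambda_k(Y_k)_t\geq S_jT'$. If $|z|\geq T'$, there is nothing to prove. Otherwise $(z'-Y_j)_t\leq0$, and \eqref{eq:basic} yields
\begin{equation*}
H_j(z')+S_j|z_n|\leq2S_j|z|-S_jT'+c\sum_{k=j_0}^j\lambda_k\Bigl(|z|+\frac1{w_{k-K}}\Bigr)\leq S_j\bigl(c\jb z-T'\bigr).
\end{equation*}
This proves \eqref{eq:active}.

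We list the affine functions generation by generation and give those of generation $j$ the tolerance $E_j$. Since $T_j\to\infty$, Lemma~\ref{L:smooth} applies. It provides a smooth convex $\Phi\geq0$ with
\begin{equation}\label{eq:Phi}
\sup_j\bigl(H_j(z')+S_j|z_n|-2E_j\bigr)\leq\Phi(z)\leq\sup_j\bigl(H_j(z')+S_j|z_n|-E_j\bigr)_+.
\end{equation}
By \eqref{eq:active}, \eqref{A6} and $E_j\leq S_{j+1}$,
\begin{equation*}
|\nabla\Phi(z)|+|D^2\Phi(z)|\leq c\sum_{j:\,T_j\leq C\jb z}\frac{S_{j+1}^2}{E_j}\leq c\sum_{j:\,T_j\leq C\jb z}\frac{T_j^{q-2}}{j^2}\leq c\,(C\jb z)^{q-2}.
\end{equation*}
Therefore $F(z):=\Phi(z)+\jb z^p$ satisfies Assumption~\ref{ass} and $F(z)\leq L\jb z^{q-1}$.

\step 3 Approximate calibration.

Fix $j\geq j_0$ and $\omega\in[-6,6]$, and consider in $P_{j-1}$ the function
\begin{equation*}
V_\omega:=U_j+\omega\gamma a_{j-1}(1-\chi_1).
\end{equation*}
We claim that $V=V_\omega$ satisfies \eqref{eq:calib} with $S=S_j$, $E=cE_j$ and
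\begin{equation*}
\sigma:=\nabla\ell_{j-1}+\chi_2A_j^T(\tau\circ\pi_j),
\end{equation*}
and that $|\dv\sigma|\leq S_j/2$. For the latter, note that $\partial_t\chi_2=0$ wherever $\tau_t\circ\pi_j\neq0$. So \eqref{eq:scaling} gives $|\dv\sigma|\leq c\lambda_j/w_{j-K}\ll S_j$.

At almost every $x'\in P_{j-1}$, the gradient $\xi:=\nabla'V_\omega(x')$ is given by
\begin{equation}\label{eq:xi}
\xi=Z_{j-1}+b_j\chi_1\mathbf 1_{\{|t|<3h_j\}}\mathbf e_t+a_j\mu\nabla'(\phi\circ\pi_j)+\varrho,
\end{equation}
where $\mu:=\chi_3\mathbf 1_{\{|\phi\circ\pi_j|<1\}}$ and $\varrho:=\gamma a_{j-1}([t/h_j]_3-\omega)\nabla'\chi_1+a_j[\phi\circ\pi_j]_1\nabla'\chi_3$. For some $c_0=c_0(K)$,
\begin{equation}\label{eq:rho}
|\varrho_t|\leq c_0\gamma\frac{a_{j-1}}{h_{j-1}}\mathbf 1_{\{|t|\geq3h_j\}},\qquad|\varrho^i|\leq c_0\gamma\frac{a_{j-1}}{w_i}\quad\mbox{for $j-K\leq i<j$.}
\end{equation}
We now fix $\gamma:=\min\{\frac1{48},\frac1{10c_0}\}$. The third term in \eqref{eq:xi} has a non-zero $t$-component only where $\chi_1\mathbf 1_{\{|t|<3h_j\}}=1$. Together with \eqref{eq:b}, this shows that
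\begin{equation}\label{eq:xit}
(Z_{j-1})_t-\frac{a_{j-1}}{10h_{j-1}}\leq\xi_t\leq(Y_j)_t+c\frac{a_j}{h_j},\qquad|\xi|\leq cM_j.
\end{equation}
We now estimate each generation at the point $\xi$.

\substep{3.1} The current generation. Consider the affine function
\begin{equation*}
\ell:=\ell_{j-1}+\chi_2(x')\,\tau(\pi_jx')\cdot A_j(\,\cdot\,-Y_j),
\end{equation*}
whose gradient is $\sigma(x')$. We claim that
\begin{equation}\label{eq:own}
\ell\leq H_j\quad\mbox{in $\R^{n-1}$},\qquad H_j(\xi)\leq\ell(\xi)+E_j.
\end{equation}
The first inequality holds because $\tau\in\mathcal T$ and $G\geq0$. For the second, \eqref{eq:scaling} and \eqref{eq:xi} give
\begin{equation*}
A_j(\xi-Y_j)=\frac{a_j\Lambda_j}{h_j}\mu\nabla\phi(\pi_jx')+(-\Lambda_j\vartheta,\lambda_j\varrho^j),\qquad\vartheta:=b_j\bigl(1-\chi_1\mathbf 1_{\{|t|<3h_j\}}\bigr)-\varrho_t.
\end{equation*}
By \eqref{eq:b} and \eqref{eq:rho} we have $\vartheta\geq0$, with equality wherever $\chi_2\,\tau_t\circ\pi_j\neq0$. Moreover $\chi_2\mu=\mu$. Since $G$ is non-decreasing in $\zeta_t$ and $G(\nabla\phi)=\tau\cdot\nabla\phi$, we conclude that
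\begin{equation*}
H_j(\xi)-\ell(\xi)\leq c\lambda_j|\varrho^j|\leq c\lambda_j\frac{a_{j-1}}{w_{j-K}}.
\end{equation*}
This is at most $E_j$ by \eqref{A4}.

\substep{3.2} Earlier generations. We claim that
\begin{equation}\label{eq:early}
\sum_{j_0\leq i<j}(H_i-\ell_i)(\xi)\leq cE_j.
\end{equation}
For $j_0\leq i<j$ we have
\begin{equation*}
A_i(\xi-Y_i)=\frac{a_i\Lambda_i}{h_i}(\zeta_*+\delta),\qquad\delta:=\frac1{a_i}\bigl(h_i(\xi-Z_i)_t,\ w_i(\xi-Z_i)^i\bigr).
\end{equation*}
Here $\delta_t\geq-\frac1{10}$. For $i=j-1$ this is \eqref{eq:xit}. For $i<j-1$ we even have $(\xi-Z_i)_t\geq\frac12b_{j-1}-a_{j-1}/h_{j-1}\geq0$.

If $i>j-K$, then $(\xi-Z_i)^i=\varrho^i$. By \eqref{eq:rho}, the remaining components of $\delta$ are at most $\frac1{10}$ in modulus, so $H_i(\xi)=\ell_i(\xi)$ by \eqref{eq:facet}. If $i\leq j-K$, then \eqref{eq:facet} and the Lipschitz continuity of $G$ give $(H_i-\ell_i)(\xi)\leq c\lambda_i|(\xi-Z_i)^i|\leq c\Lambda_iM_j$. Summing over $i$ and using \eqref{A5}, we obtain \eqref{eq:early}.

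Since $\ell_i\leq H_{i+1}$ and $H_{j_0}\geq0$, it follows that
\begin{equation}\label{eq:early2}
\max\{0,H_{j_0}(\xi),\dots,H_j(\xi)\}\leq H_j(\xi)+cE_j.
\end{equation}

\substep{3.3} Later generations. We claim that
\begin{equation}\label{eq:late}
H_i(\xi)-E_i\leq H_j(\xi)\qquad\mbox{for all $i>j$.}
\end{equation}
Let $k>j$. By \eqref{eq:Z}, \eqref{eq:b} and \eqref{eq:xit}, we have $(\xi-Y_k)_t\leq(\xi-Y_{j+1})_t\leq-\frac12b_{j+1}$. By \eqref{eq:Z}, \eqref{eq:xi} and \eqref{eq:rho}, the vector $(\xi-Y_k)^k$ involves only widths $w_l$ with $l\leq k-K$, and amplitudes whose sum is at most $ca_{j-1}$. Thus $|(\xi-Y_k)^k|\leq ca_{j-1}/w_{k-K}$. Therefore
\begin{align*}
H_i(\xi)&=\ell_j(\xi)+\sum_{j<k<i}\tau_*\cdot A_k(\xi-Y_k)+G\bigl(A_i(\xi-Y_i)\bigr)\\
&\leq H_j(\xi)-\frac12b_{j+1}(S_i-S_{j+1})+ca_{j-1}\sum_{j<k\leq i}\frac{\lambda_k}{w_{k-K}}.
\end{align*}
For $i=j+1$ the last term is at most $E_{j+1}$ by \eqref{A4}. For $i\geq j+2$ it is at most $ca_{j-1}S_i$ by \eqref{eq:basic}, whereas \eqref{A3} gives
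\begin{equation*}
\frac12b_{j+1}(S_i-S_{j+1})\geq\frac{\gamma a_j}{2h_{j+1}}\frac{\Lambda_{j+1}}{S_{j+2}}S_i\geq ca_{j-1}S_i.
\end{equation*}
This proves \eqref{eq:late}.

\substep{3.4} Proof of \eqref{eq:calib}. Combining \eqref{eq:Phi}, \eqref{eq:own}, \eqref{eq:early2} and \eqref{eq:late}, we find
\begin{equation*}
\Phi(\xi,0)\leq H_j(\xi)+cE_j\leq\ell(\xi)+cE_j,\qquad\Phi(z)\geq\ell(z')+S_j|z_n|-2E_j\quad\mbox{for all $z$.}
\end{equation*}
Furthermore, $\jb z^p\geq|z|\geq\jb\xi^p+|z-(\xi,0)|-cM_j^p$, and $M_j^p\leq E_j$ by \eqref{A5}. Together these inequalities give \eqref{eq:calib}.

Since $H_j(\xi)\leq cS_{j+1}M_j$, we also obtain from \eqref{A2} and \eqref{eq:basic}, for $\omega=0$,
\begin{equation}\label{eq:energy}
F(\nabla U_j)\leq cS_j^3\qquad\mbox{almost everywhere in $P_{j-1}$.}
\end{equation}

\step 4 Conclusion.

Let $\Omega:=P_{j_0-1}\times(-1,1)$. We first check that $U$ has finite energy. We have $S_{j+1}w_j=S_jw_j+\lambda_jh_j\leq S_jw_{j-K}$, so the sequence $S_j\prod_{i=j-K}^{j-1}w_i$ is non-increasing. Hence $S_j^3|P_{j-1}|\leq Ch_{j-1}$ with $C$ independent of $j$. Since $U_J=U_j$ outside $P_j$ for $J\geq j$, estimate \eqref{eq:energy} shows that $\mathcal F(U_J,\Omega)\leq cC\sum_jh_j<\infty$ for all $J$. By lower semicontinuity, $U\in W^{1,p}(\Omega)$ and $\mathcal F(U,\Omega)<\infty$.

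Let $u$ be the minimizer of $\mathcal F(\cdot,\Omega)$ in $U+W^{1,p}_0(\Omega)$. As $F(z)\geq|z|^p$, it is also minimal under variations in $W^{1,1}_0(\Omega)$. We claim that, for all $j\geq j_0-1$,
\begin{equation}\label{eq:close}
|u-U_j|\leq6\gamma a_j\qquad\mbox{almost everywhere in $P_j\times(-1,1)$.}
\end{equation}
For $j=j_0-1$ this follows from \eqref{eq:tail} and the maximum principle for the strictly convex integrand $F$. In particular, $u$ is bounded.

Suppose that \eqref{eq:close} holds for $j-1$, and let $D:=P_{j-1}\times(-1,1)$ and $V^\pm:=V_{\pm6}\pm5\gamma a_j$. Near the lateral boundary of $D$ we have $V^\pm=U_{j-1}\pm6\gamma a_{j-1}\pm5\gamma a_j$, so $V^-\leq u\leq V^+$ there. On $\{x_n=\pm1\}$ we have $u=U$, and the same inequalities hold by \eqref{eq:tail}. Thus $(\pm(u-V^\pm))_+\in W_0^{1,1}(D)$. By Step~3 and Lemma~\ref{L:comp},
\begin{equation*}
\pm(u-V^\pm)\leq c\frac{E_j\log S_j}{S_j}=\frac{ca_j}{\log S_j}\leq\gamma a_j\qquad\mbox{in $D$.}
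\end{equation*}
Since $V^\pm=U_j\pm5\gamma a_j$ in $P_j$, this proves \eqref{eq:close}.

Finally, $U_j=Z_j\cdot x'$ in $P_j$ and $Z_j\cdot\mathbf e^j\geq a_j/w_j$. For almost every $x\in P_j\times(-1,1)$ with $y_3^j<0$, estimate \eqref{eq:close} therefore gives
\begin{equation*}
u(x+\tfrac12w_j\mathbf e^j)-u(x)\geq\tfrac12a_j-12\gamma a_j\geq\tfrac14a_j.
\end{equation*}
The boxes $P_j$ shrink to the origin, and the theorem follows.
\end{proof}

It remains to choose the scales. In the following proofs $X$ depends on $j$ and tends to infinity so fast that $j!=X^{o(1)}$. The symbols $\approx$, $\lessapprox$ and $\gtrapprox$ denote equality and inequalities up to factors $X^{o(1)}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $q-2>p$, we can fix $\frac1{q-2}<\alpha<\beta<\frac1p$. Choose first $\rho\in(1,2)$ close to $1$, and then $K$ large, such that
\begin{equation}\label{eq:choice1}
\rho+\alpha-\beta<1-\beta\rho^{-K},\qquad\rho^{1-K}+p\beta<1,\qquad2\rho<1+(q-2)\frac\alpha\rho.
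\end{equation}
With $X:=\exp(\rho^j)$, put
\begin{equation*}
a_j:=1/j!,\qquad h_j:=X^{-\alpha},\qquad w_j:=X^{-\beta},\qquad\Lambda_j:=X^\rho.
\end{equation*}
Then $S_j\approx E_j\approx X$, $\lambda_j=X^{\rho+\alpha-\beta}$, $M_j\approx X^\beta$ and $T_j\approx X^{\alpha/\rho}$. Conditions \eqref{A1}--\eqref{A3} are immediate. Conditions \eqref{A4}, \eqref{A5} and \eqref{A6} follow from the three inequalities in \eqref{eq:choice1}, in this order. Since $w_j^\delta\ll a_j$ for every $\delta>0$, Theorem~\ref{T4} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Here we let the amplitude decay, and we group the stages into rounds during which the height stays almost constant. Let
\begin{equation*}
m:=\lceil6/\eta\rceil,\qquad\theta:=\frac1m,\qquad\rho:=1+\theta,\qquad\beta:=\frac{1-2\theta}p,\qquad k:=2m+2,\qquad K:=kJ,
\end{equation*}
where $J$ is the least integer with $\rho^{-J}\leq\theta^2/4$. Then $J\leq1+2m\log(4m^2)$, and so $3K+2\leq C\eta^{-2}\log(2/\eta)$ with an absolute constant $C$.

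For $j=kr+i$ with $0\leq i<k$, put $X:=\exp(\rho^r)$ and
\begin{equation*}
a_j:=\frac{X^{-\theta\rho}}{j!},\qquad h_j:=\frac{X^{-\theta-\beta}}{j!},\qquad w_j:=X^{-\theta\rho-\beta},\qquad\Lambda_j:=\begin{cases}X^{1-\theta^2/2}&\mbox{if $i\leq1$,}\\X^{1+(i-1)\theta^2/2}&\mbox{if $i\geq2$.}\end{cases}
\end{equation*}
For $i=k-1$ we have $\Lambda_j=X^\rho$, which is the value of $X$ in the next round. Hence $S_j\approx X^{1+(i-2)_+\theta^2/2}$ and $S_{j+1}\lessapprox X^\rho$, and \eqref{A1} and \eqref{A2} hold. Moreover,
\begin{equation}\label{eq:ratios}
\frac{\Lambda_j}{S_j}\approx X^{-\theta^2/2},\quad\frac{a_{j-2}}{a_j}\approx X^{\theta^2}\quad\mbox{if $i\leq1$};\qquad\quad\frac{\Lambda_j}{S_j}\approx X^{\theta^2/2},\quad\frac{a_{j-2}}{a_j}\approx1\quad\mbox{if $i\geq2$.}
\end{equation}
From $a_{kr-1}/h_{kr}\approx a_j/w_j\approx X^\beta$ we get $N_j\approx M_j\approx X^\beta$ and
\begin{equation*}
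T_j\geq N_{k(r-1)}\bigl(1-S_{k(r-1)}/S_j\bigr)\approx X^{\beta/\rho}.
\end{equation*}
Since $\theta\rho+\beta\leq1$, the choice of $J$ gives $w_{j-K}\geq X^{-\theta^2/4}$ and $S_{j-K+1}\lessapprox X^{\theta^2/2}$. Using \eqref{eq:ratios}, $E_j\approx a_jS_j$ and $w_j/h_j\approx X^{-\theta^2}$, we obtain
\begin{equation*}
\frac{a_{j-2}h_jS_{j+1}}{a_{j-1}\Lambda_j}\lessapprox X^{\frac32\theta^2-\theta},\qquad\frac{a_{j-2}\lambda_j}{w_{j-K}E_j}\lessapprox X^{-\theta^2/4},\qquad\frac{S_{j-K+1}M_j^p}{E_j}\lessapprox X^{\frac32\theta^2-\theta}.
\end{equation*}
As $\theta<\frac16$, conditions \eqref{A3}--\eqref{A5} follow.

For \eqref{A6}, note that $S_{j+1}^2/E_j\lessapprox X^{\rho+\theta^2/2+\theta\rho}\leq X^{1+3\theta}$, while $T_j^{q-2}\gtrapprox X^{(q-2)\beta/\rho}$ and
\begin{equation*}
(q-2)\beta=\frac{1-2\theta}{1-\eta}\geq\frac{1-2\theta}{1-6\theta}>\rho\,(1+3\theta).
\end{equation*}
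Thus Assumption~\ref{ass:scales} holds. Since $w_j\ll a_j$, Theorem~\ref{T4} applies with $\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $\tilde p$ with $\max\{1,p-1\}<\tilde p<q-1$ and let $\tilde q:=q+1>\tilde p+2$. We choose the scales as in the proof of Theorem~\ref{T1}, for the exponents $(\tilde p,\tilde q)$. Since $\beta p<\beta(\tilde p+1)<1+\beta$, we can take $\alpha$ so close to $\beta$, and then $\rho$ so close to $1$, that also
\begin{equation}\label{eq:choice3}
\beta p<1+\alpha/\rho.
\end{equation}
Let $\widetilde F$ be the integrand built in the proof of Theorem~\ref{T4}. It satisfies $0\leq\widetilde F(z)\leq L\jb z^q$.

Let $\xi$ be as in Step~3 of that proof, with $j>j_0$. By \eqref{eq:early} and $H_i\geq\ell_{i-1}$ we have $\ell_{j-2}(\xi)\geq-cE_j$. Now \eqref{eq:Phi}, \eqref{eq:facet} and Substep~3.2 with $i=j-1$ give
\begin{equation*}
\widetilde F(\xi,0)\geq\ell_{j-1}(\xi)-2E_j\geq\frac3{10}\frac{a_{j-1}\Lambda_{j-1}}{h_{j-1}}-cE_j\approx X^{1+\alpha/\rho}.
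\end{equation*}
On the other hand, $|\xi|^p\lessapprox X^{\beta p}$. By \eqref{eq:choice3} there is $C\geq0$ such that $\widetilde F(\xi,0)+C\geq|\xi|^p$ for all $j\geq j_0$ and all such $\xi$.

Set $F(z):=\max\{\widetilde F(z)+C,|z|^p\}$. This integrand is strictly convex and has the required growth. It dominates $\widetilde F+C$, with equality at all the points $(\xi,0)$. Hence \eqref{eq:calib} remains true for $F$, and so does \eqref{eq:energy} up to the additive constant $C$. Step~4 and the extension to higher dimensions now apply without change.
\end{proof}

\end{document}
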